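# A short proof of entropy conjugacy for Markov multi-maps of the interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelly and McGoff proved that the trajectory space of a Markov multi-map with coding words, avoiding words and positive entropy is Borel entropy conjugate to a shift of finite type. We deduce their theorem from two short lemmas and textbook facts about entropy. The conjugacy is the itinerary map, and no auxiliary dynamical system is needed.

## 1. Introduction

### Previous results

Alvin and Kelly [AK] bounded the entropy of certain Markov multi-maps above and below by entropies of shifts of finite type. Kelly and McGoff [KM1, Theorem 1.1] sharpened this, for a class $\mathcal F$ recalled below, to an entropy conjugacy in the sense of Buzzi [B]. Theirs is the only proof I know. Their sequel [KM2] concerns transitivity, mixing and specification.

The proof occupies Sections 4–7 and the appendix of [KM1]. It builds a compact common extension of the trajectory space and the shift, out of limits of labelled finite trajectories. Passing to limits can give one trajectory several labellings, and four lemmas are needed to control them. Three types of irreducible component are then distinguished, and both projections are shown to be injective off exceptional sets. The entropy estimate uses Katok's entropy formula and a covering construction imported from [AK].

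### What is new

The contribution here is a simpler proof of the full theorem. A Borel conjugacy need not be continuous, so we never pass to limits of labellings. Each trajectory then has exactly one itinerary, and two facts remain to be proved.

1. A sequence in which a suitable word recurs is the itinerary of exactly one trajectory. This is one backward induction (Lemma 1).
2. Trajectories carry no more entropy than a subshift containing their itineraries. This is a count of the values of monotone integer-valued functions (Lemma 2).

We need neither the common extension nor the lemmas on limits of labellings. We also avoid Katok's formula, the construction from [AK], the lifting of measures through non-injective factor maps, and the Lusin–Souslin theorem on injective Borel images. No result of [AK], [KM1] or [KM2] is used.

As a by-product, coding and avoiding words are required for fewer components than in [KM1]. Section 4 gives a short proof of the realization theorem of [KM1] as well.

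### Credit for ideas

Coding by a discontinuous itinerary map is classical for piecewise monotone maps; see Hofbauer [H]. The itinerary used here appears in [KM1, Proposition 5.9], where it serves to prove that a projection is onto. The idea of discarding sequences in which chosen words occur only finitely often comes from [KM1, Proposition 6.3]. Linear counting bounds for monotone maps are also classical [MS, KS], and [AK] uses one for multi-maps.

## 2. Definitions and statement

The definitions are those of [KM1], written in terms of inverse branches. All shift maps are denoted by $\sigma$, and all measures are Borel probability measures.

### Markov multi-maps

Let $P\subset[0,1]$ be a finite set containing $0$ and $1$. A *basic interval* is a closed interval between consecutive points of $P$. A *Markov multi-map* $F$ consists of a finite alphabet $\mathcal A=\mathcal A_0\sqcup\mathcal A_1\sqcup\mathcal A_2$ and maps $g_a:R_a\to D_a$, for $a\in\mathcal A$, of the following kinds.

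- If $a\in\mathcal A_0$, then $D_a$ is a basic interval, $R_a$ is a nondegenerate closed interval with endpoints in $P$, and $g_a$ is a homeomorphism.
- If $a\in\mathcal A_1$, then $D_a$ is a single point of $P$ and $R_a$ is a basic interval.
- If $a\in\mathcal A_2$, then $D_a$ and $R_a$ are single points of $P$.

The sets $D_a$ are required to cover $[0,1]$. Every $g_a$ is continuous and monotone, possibly constant. In [KM1] it is written $f_a^{-1}$.

For $J=[u,v]$, put $J^\circ=(u,v)$ if $u<v$, and $J^\circ=J$ if $u=v$. Let
$$G_a=\{(g_a(y),y):y\in R_a\},\qquad G_a^\circ=\{(g_a(y),y):y\in R_a^\circ\}.$$
The *graph* of $F$ is $G=\bigcup_aG_a$. We call $F$ *properly parametrized* if the sets $G_a^\circ$ partition $G$. The *trajectory space* is the compact set
$$X=\{x\in[0,1]^{\mathbb Z_+}:(x_n,x_{n+1})\in G\text{ for all }n\ge0\}.$$

### The shift

Draw an edge $a\to b$ when $D_b^\circ\subset R_a^\circ$. Let $\Sigma\subset\mathcal A^{\mathbb Z_+}$ be the shift of finite type formed by the infinite paths. A *component* is a strongly connected component $C$ of this directed graph that contains a cycle. Its finite paths are the *words of $C$*, and its infinite paths form an irreducible shift of finite type $\Sigma_C$.

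If $a\to b$, then $D_b\subset R_a$. So for finite and infinite paths we may define
$$I_{a_0\dots a_k}=g_{a_0}\circ\dots\circ g_{a_{k-1}}(D_{a_k}),\qquad I_{\mathbf a}=\bigcap_{k\ge 0}I_{a_0\dots a_k}\subset D_{a_0}.$$
This is a decreasing intersection of nonempty compact intervals. It is therefore nonempty and commutes with continuous maps, which gives
$$I_{\mathbf a}=g_{a_0}(I_{\sigma\mathbf a}).\tag{1}$$

A word $u$ of a component $C$ is called

- *coding* if $I_{\mathbf a}$ is a single point whenever $u$ occurs infinitely often in $\mathbf a\in\Sigma_C$;
- *avoiding* if $I_{\mathbf a}\cap P=\varnothing$ whenever $\mathbf a$ begins with $u$. We shall use this only for $\mathbf a\in\Sigma_C$.

The class $\mathcal F$ consists of the properly parametrized $F$ such that $h_{\rm top}(\Sigma)>0$, every component of positive entropy has a coding word, and every component of positive entropy contained in $\mathcal A_0$ has an avoiding word.

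### The theorem

For a Borel subset $E$ of a topological dynamical system, put
$$h_{\rm prob}(E)=\sup\{h(\mu):\mu\text{ is invariant and ergodic},\ \mu(E)>0\}.$$
We use the conventions $\sup\varnothing=0$ and $h_{\rm top}(\varnothing)=0$. The systems $X$ and $\Sigma$ are *Borel entropy conjugate* if there are Borel sets $X'\subset X$ and $\Sigma'\subset\Sigma$, and a bimeasurable bijection $X'\to\Sigma'$ commuting with $\sigma$, such that
$$h_{\rm prob}(X\setminus X')<h_{\rm top}(X),\qquad h_{\rm prob}(\Sigma\setminus\Sigma')<h_{\rm top}(\Sigma).$$
Call a component $C$ *maximal* if $h_{\rm top}(\Sigma_C)=h_{\rm top}(\Sigma)$.

> **Theorem.** Let $F$ be a properly parametrized Markov multi-map with $h_{\rm top}(\Sigma)>0$. Suppose that every maximal component contained in $\mathcal A_0$ has a coding word and an avoiding word. Then $X$ and $\Sigma$ are Borel entropy conjugate.

Every $F\in\mathcal F$ satisfies these hypotheses, so this contains [KM1, Theorem 1.1].

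### Standard facts used

We use Poincaré recurrence, the invariance of entropy under measure-theoretic isomorphism, and the following three facts.

**(A)** The topological entropy of a continuous self-map of a compact metric space is the supremum of $h(\mu)$ over invariant measures, and also over ergodic ones [W, §8.2].

**(B)** For a finite partition $\xi$, we have $h(\mu,\bigvee_{k=0}^{j}\sigma^{-k}\xi)=h(\mu,\xi)$. If finite partitions $\eta_j$ increase and generate the Borel sets, then $h(\mu)=\lim_jh(\mu,\eta_j)$ [W, Chapter 4].

**(C)** A nonempty subshift $Y$ has entropy $\lim_n\frac1n\log N_n(Y)$, where $N_n(Y)$ is the number of its words of length $n$. A proper subshift of an irreducible shift of finite type of positive entropy has strictly smaller entropy [LM, §4.1 and Corollary 4.4.9].

## 3. Proof of the theorem

### The itinerary map

Call the points of $P$ and the open intervals between consecutive points of $P$ *cells*. By the definitions, $D_a^\circ$ is a cell, $R_a^\circ$ is a union of cells, and $g_a(R_a^\circ)=D_a^\circ$. In particular,
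$$a\to b\quad\Longrightarrow\quad g_a(D_b^\circ)\subset D_a^\circ.\tag{2}$$

For $x\in X$, let $a_n$ be the unique symbol with $(x_n,x_{n+1})\in G_{a_n}^\circ$, and put $\iota(x)=(a_n)_{n\ge0}$. The cell $D_{a_{n+1}}^\circ$ meets $R_{a_n}^\circ$ at $x_{n+1}$, so it is contained in $R_{a_n}^\circ$. Thus $\iota$ maps $X$ into $\Sigma$. It commutes with $\sigma$, and it is Borel because the sets $G_a^\circ$ are Borel. We call $\iota(x)$ the *itinerary* of $x$.

**Lemma 1.** *Each maximal component $C$ has a word $w_C$ with the following property. If $w_C$ occurs infinitely often in $\mathbf a\in\Sigma$, then $\mathbf a$ is the itinerary of exactly one $x\in X$, and $I_{\sigma^n\mathbf a}=\{x_n\}$ for all $n$.*

*Proof.* Given $\mathbf a$, call a time $n$ *good* if $I_{\sigma^n\mathbf a}$ is a single point and this point lies in $D_{a_n}^\circ$. We choose $w_C$ so that, if it occurs infinitely often in $\mathbf a$, each occurrence starts at a good time.

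If $C\not\subset\mathcal A_0$, let $w_C$ be any symbol $b\in C\setminus\mathcal A_0$. This works because $D_b=D_b^\circ$ is a single point.

If $C\subset\mathcal A_0$, use irreducibility to choose a word $w_C$ of $C$ that begins with an avoiding word and contains a coding word. Suppose it occurs infinitely often, with one occurrence starting at $n$. A path between two symbols of $C$ stays in $C$, so $\sigma^n\mathbf a\in\Sigma_C$. Hence $I_{\sigma^n\mathbf a}$ is a single point, lying in $D_{a_n}\setminus P=D_{a_n}^\circ$.

So there are infinitely many good times. By (1) and (2), if $n+1$ is good then so is $n$. Thus all times are good. Write $I_{\sigma^n\mathbf a}=\{x_n\}$. Then
$$x_n=g_{a_n}(x_{n+1})\quad\text{and}\quad x_{n+1}\in D_{a_{n+1}}^\circ\subset R_{a_n}^\circ,$$
which says that $x\in X$ and $\iota(x)=\mathbf a$.

If also $\iota(y)=\mathbf a$, then $y_n=g_{a_n}\circ\dots\circ g_{a_{k-1}}(y_k)\in I_{a_n\dots a_k}$ for every $k>n$. Hence $y_n=x_n$. ∎

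**Lemma 2.** *Let $Y\subset\Sigma$ be a subshift, and let $\mu$ be an invariant measure on $X$ with $\mu(\iota^{-1}Y)=1$. Then $h(\mu)\le h_{\rm top}(Y)$.*

*Proof.* For an integer $m\ge1$, let $\xi_m$ partition $X$ according to the value of $\lfloor mx_0\rfloor$. The atom of $\bigvee_{k=0}^{n-1}\sigma^{-k}\xi_m$ containing $x$ is specified by the vector
$$(\lfloor mx_0\rfloor,\dots,\lfloor mx_{n-1}\rfloor)\in\{0,\dots,m\}^n.$$

Fix the first $n$ symbols $a_0\dots a_{n-1}$ of the itinerary. Since $x_k=g_{a_k}\circ\dots\circ g_{a_{n-1}}(x_n)$, each entry of the vector is a monotone function of the single variable $x_n$. As $x_n$ increases, each of the $n$ entries changes value at most $m$ times. The vector therefore takes at most $mn+1$ values.

It follows that at most $(mn+1)N_n(Y)$ atoms have positive measure, so
$$h(\mu,\xi_m)\le\lim_{n\to\infty}\frac1n\log\big((mn+1)N_n(Y)\big)=h_{\rm top}(Y).$$
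The partitions $\eta_j=\bigvee_{k=0}^{j}\sigma^{-k}\xi_{2^j}$ increase and generate the Borel sets of $X$. By (B), $h(\mu)=\lim_jh(\mu,\xi_{2^j})\le h_{\rm top}(Y)$. ∎

### The conjugacy

Fix a word $w_C$ from Lemma 1 for each maximal component $C$, and put
$$\Sigma'=\{\mathbf a\in\Sigma:\text{some }w_C\text{ occurs infinitely often in }\mathbf a\},\qquad X'=\iota^{-1}\Sigma'.$$
Both sets are Borel, and each equals its preimage under $\sigma$. By Lemma 1, $\iota:X'\to\Sigma'$ is a bijection.

Its inverse $\psi$ is continuous. Indeed, fix $\mathbf a\in\Sigma'$ and $n\ge0$. If $\mathbf b\in\Sigma'$ agrees with $\mathbf a$ up to time $k\ge n$, then $\psi(\mathbf a)_n$ and $\psi(\mathbf b)_n$ both lie in $I_{a_n\dots a_k}$. These intervals shrink to a point as $k\to\infty$. So $\iota:X'\to\Sigma'$ is a bimeasurable bijection commuting with $\sigma$.

### The exceptional sets

Let $Y$ be the subshift of sequences in $\Sigma$ that stay in a single component and contain none of the words $w_C$. It is the finite union of the subshifts $Y\cap\Sigma_C$. Each of these has entropy less than $h_{\rm top}(\Sigma)$: this follows from (C) if $C$ is maximal, and is immediate otherwise. Hence
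$$c:=h_{\rm top}(Y)<h_{\rm top}(\Sigma).$$

Let $\nu$ be an ergodic measure on $\Sigma$ with $\nu(\Sigma\setminus\Sigma')>0$, so that $\nu(\Sigma')=0$. By Poincaré recurrence, almost every sequence repeats each of its words infinitely often. Such a sequence stays in a single component, and it lies in $\Sigma'$ if it contains some $w_C$. Therefore $\nu(Y)=1$, and $h(\nu)\le c$ by (A).

Next let $\mu$ be an ergodic measure on $X$ with $\mu(X\setminus X')>0$. The preceding paragraph, applied to $\nu=\iota_*\mu$, gives $\mu(\iota^{-1}Y)=1$. So $h(\mu)\le c$ by Lemma 2. We have shown that
$$h_{\rm prob}(\Sigma\setminus\Sigma')\le c,\qquad h_{\rm prob}(X\setminus X')\le c.$$

Thus the ergodic measures of entropy greater than $c$ are carried by $X'$ and $\Sigma'$ respectively, and $\iota_*$ is an entropy-preserving bijection between them. By (A), such measures exist on $\Sigma$, and
$$h_{\rm top}(X)=h_{\rm top}(\Sigma)>c.$$
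This proves the theorem. ∎

The last paragraph also gives the equality of entropies and the correspondence between ergodic measures of maximal entropy [KM1, Corollaries 1.2 and 1.3].

## 4. Supplement: realization of entropies

This section is not needed for the theorem. It reproves [KM1, Theorem 1.5] by a variant of the construction there, arranged so that the coding and avoiding words are evident.

**Proposition.** *The numbers $h_{\rm top}(X)$, for $F\in\mathcal F$, are exactly the positive entropies of shifts of finite type.*

By Lind's theorem [L], these are the positive rational multiples of logarithms of Perron numbers greater than $1$.

*Proof.* One inclusion follows from the theorem. For the other, any positive entropy of a shift of finite type equals $\log\lambda$, where $\lambda>1$ is the spectral radius of an irreducible $n\times n$ zero-one matrix $T$ [LM, Chapter 4].

After rescaling, we may work on $[0,3n+1]$, with $P$ the set of its integer points. For $1\le i\le n$, let $K_i=[3i-2,3i+1]$, and let $J_i=[3i-1,3i]$ be its middle third. Let $\mathcal A_0$ index the following forward branches $g_a^{-1}$:

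- for each pair with $T_{ij}=1$, the increasing affine map $e_{ij}$ from $J_i$ onto $K_j$;
- for each basic interval other than the $J_i$, its translation onto $[0,1]$.

Let $\mathcal A_1=\varnothing$, and let $\mathcal A_2$ be the set of endpoints of the graphs of these branches. Distinct branches over the same interval lie on distinct parallel lines, so $F$ is properly parametrized.

A translation can be followed only by the identity on $[0,1]$. A point symbol can be followed only by point symbols, and its second coordinate lies in no $J_i$. So from its third symbol on, a path of point symbols uses only $(1,1)$, $(1,0)$ and $(0,0)$. Finally, $e_{ij}\to e_{kl}$ exactly when $j=k$.

Thus the $e_{ij}$ form a component $C$, whose shift is the edge shift of $T$, and every other component is a single loop. Hence $h_{\rm top}(\Sigma)=\log\lambda$.

All inverse branches in $C$ have slope $1/3$, so every word of $C$ is coding. The interval $I_{e_{ij}e_{jk}}$ is the middle third of $J_i$, so every two-letter word of $C$ is avoiding. Therefore $F\in\mathcal F$, and $h_{\rm top}(X)=\log\lambda$ by the theorem. ∎

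## References

[AK] L. Alvin and J. P. Kelly, *Topological entropy of Markov set-valued functions*, Ergodic Theory Dynam. Systems, published online 2019.

[B] J. Buzzi, *Intrinsic ergodicity of smooth interval maps*, Israel J. Math. 100 (1997), 125–161.

[H] F. Hofbauer, *On intrinsic ergodicity of piecewise monotonic transformations with positive entropy*, Israel J. Math. 34 (1979), 213–237.

[KM1] J. P. Kelly and K. McGoff, *Entropy conjugacy for Markov multi-maps of the interval*, arXiv:1910.00568. Statement numbers refer to the arXiv version.

[KM2] J. P. Kelly and K. McGoff, *Topological dynamics of Markov multi-maps of the interval*, arXiv:2109.07585.

[KS] S. Kolyada and Ľ. Snoha, *Topological entropy of nonautonomous dynamical systems*, Random Comput. Dynam. 4 (1996), 205–233.

[L] D. Lind, *The entropies of topological Markov shifts and a related class of algebraic integers*, Ergodic Theory Dynam. Systems 4 (1984), 283–300.

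[LM] D. Lind and B. Marcus, *An Introduction to Symbolic Dynamics and Coding*, Cambridge University Press, 1995.

[MS] M. Misiurewicz and W. Szlenk, *Entropy of piecewise monotone mappings*, Studia Math. 67 (1980), 45–63.

[W] P. Walters, *An Introduction to Ergodic Theory*, Graduate Texts in Mathematics 79, Springer, 1982.
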